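# Finite rigidity of pants graphs of orientable and nonorientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stukow and Szepietowski proved that isomorphisms between pants graphs of nonorientable surfaces are induced by homeomorphisms. We prove that, apart from six small domain surfaces, every locally injective simplicial map between pants graphs is induced by a subsurface inclusion, with no orientability assumption. Moreover, the pants graph is exhausted by finite subgraphs that have this rigidity property for all target surfaces at once. For the three-holed projective plane, the same holds for injective maps but fails for locally injective maps, and we classify the counterexamples.

## 1. Introduction

A *surface* is compact and connected, with negative Euler characteristic. We write $S_{g,b}$ and $N_{g,b}$ for the orientable and nonorientable surfaces of genus $g$ with $b$ boundary components, omitting $b=0$. The pants graph of $S$ is $\mathcal P(S)$. Subgraphs are induced and are identified with their vertex sets. An *immersion* is a locally injective simplicial map: it sends edges to edges, and distinct neighbours of a vertex to distinct vertices.

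Let $Q$ be a multicurve on $S'$, possibly empty and possibly with one-sided components. Let $f$ be a homeomorphism from $S$ onto a component of $S'$ cut along $Q$, and suppose all other components are pairs of pants. Then $x\mapsto f(x)\cup Q$ is an injective simplicial map $\mathcal P(S)\to\mathcal P(S')$. We call such maps *geometric*.

### Previous results

For orientable surfaces, Margalit [M] proved that automorphisms of $\mathcal P(S)$ are geometric. Aramayona [A] extended this to immersions $\mathcal P(S_{g,b})\to\mathcal P(S')$ with $3g+b-3\ge2$ and $S'$ orientable. Under the same hypotheses, Hernández Hernández, Leininger and Maungchang [HLM], building on [Ma1], found a finite subgraph on which every injective simplicial map is geometric. Maungchang [Ma2] obtained an exhaustion by such subgraphs for holed spheres.

For nonorientable surfaces, the best rigidity result known to us is due to Stukow and Szepietowski [SS, Theorems 1.4 and 8.4]: every *isomorphism* between pants graphs of nonorientable surfaces is induced by a homeomorphism. The later paper [SSS] treats the coarse geometry of these graphs. Finite rigidity is known for curve complexes of nonorientable surfaces [IK, I, Sz].

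### New results

**Theorem A.** *Let $S$ be a surface other than $S_{0,3},S_{0,4},S_{1,1},N_{1,2},N_{2,1},N_{1,3}$. Every finite subgraph of $\mathcal P(S)$ lies in a finite subgraph $K$ with the following property. For every surface $S'$, every immersion $K\to\mathcal P(S')$ is the restriction of a unique geometric map. In particular, every immersion $\mathcal P(S)\to\mathcal P(S')$ is geometric.*

Let $\mathcal F$ be the Farey graph, $I$ a single edge, and $\square$ the Cartesian product of graphs.

**Theorem B.** *Let $S=N_{1,3}$.*

1. *The conclusion of Theorem A holds with "injective simplicial map" in place of "immersion".*
2. *There is a non-injective immersion $\Theta:\mathcal P(S)\to\mathcal F\,\square\,\mathcal F\,\square\,I$. Hence there is a non-geometric immersion $\mathcal P(S)\to\mathcal P(S_{0,8})$.*
3. *Up to a homeomorphism of $S$, every non-geometric immersion $\mathcal P(S)\to\mathcal P(S')$ is $\Theta$ followed by an embedding of $\mathcal F\,\square\,\mathcal F\,\square\,I$ given by moves in three disjoint subsurfaces.*

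The other exclusions are unavoidable. The graph $\mathcal P(S_{0,3})$ is a point, $\mathcal P(S_{0,4})\cong\mathcal P(S_{1,1})\cong\mathcal F$, and both $\mathcal P(N_{1,2})$ and $\mathcal P(N_{2,1})$ embed in $\mathcal F$.

Theorems A and B replace the isomorphisms of [SS] by maps that are defined only on a finite subgraph and have an arbitrary target. To our knowledge, the exhaustion is also new for orientable surfaces of positive genus. The proofs use no rigidity theorem for curve complexes.

Sections 3–6 show that an immersion of a large finite subgraph is geometric near one vertex. Section 7 spreads this over the whole graph, and Section 8 treats $N_3$ and $N_{1,3}$. The use of squares and 5-gons comes from [M, A, HLM], and the hexagon and heptagon below appear in [SS]. Section 7 adapts the rigid expansions of [AL, H].

## 2. Preliminaries

### Moves

Curves are isotopy classes of simple closed curves that are non-peripheral and bound neither a disc nor a Möbius band. We realise them as hyperbolic geodesics. Distinct curves *cross* if they intersect.

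Let $X$ be a pants decomposition and $A\subset X$. The *support* $M(X,A)$ is the union of the pairs of pants adjacent to $A$, glued along $A$ only. If it is connected, the decompositions containing $X\setminus A$ span a copy of $\mathcal P(M(X,A))$. We call this copy a *piece* of type $M(X,A)$. For $A=\{a\}$ it is the *block* of $a$ at $X$.

The edges of $\mathcal P(S)$, called *moves*, are the edges of the blocks, which are as follows [PP; SS, §3].

- If $M(X,a)$ is $S_{0,4}$ or $S_{1,1}$, the block is a Farey graph. Its edges are *Farey moves*, which exchange curves meeting twice or once respectively.
- If $a$ is one-sided, then $M(X,a)=N_{1,2}$ and the block is one edge. This edge is a *flip*, which exchanges two one-sided curves meeting once.
- If $M(X,a)=N_{2,1}$, the block is a *fan*: its *centre* $X$ is joined to all vertices of a bi-infinite path of flips. Each edge from $X$ is a *split*, which replaces $a$ by two one-sided curves meeting $a$ once each.

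The inverse of a split is a *merge*. Two one-sided curves can be merged, uniquely, exactly when they are adjacent to a common pair of pants. The graph $\mathcal P(S)$ is connected [HLS, PP].

A *Farey step* joins any two distinct vertices of a Farey block. A *step* is a move or a Farey step. We write it as an exchange $A\to A'$ leading from $X$ to $X-A+A'$. We use the following facts constantly.

**(M1)** A step removes either one curve or two one-sided curves adjacent to a common pair of pants. The same holds for what it adds. Every removed curve crosses every added curve. Any one removed curve and any one added curve fill the support, and so determine it.

**(M2)** The three curves of a Farey triangle in $S_{0,4}$ induce the three partitions of the boundary components into pairs.

Disjoint subsets of $X$ are *linked* if some pair of pants is adjacent to both. Moves removing unlinked sets commute, and span a *square*.

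**Lemma 2.1.** *Let $A\to A'$ and $B\to B'$ be steps at $X$ and $Y$, with $A\cap B=\emptyset$. Suppose a pair of pants $P$ common to $X$ and $Y$ is adjacent to both $A$ and $B$. Then every curve of $A'$ crosses every curve of $B'$.*

*Proof.* The two curves contain essential arcs in $P$ that end on disjoint sets of boundary components. One of these arcs has both ends on one component. It cuts $P$ into two annuli, each containing one of the other components, so the other arc must cross it. ∎

We also need the following observation.

**(M3)** Suppose any two of the multicurves $R_1,R_2,R_3$ differ by the exchange of a move, and $R_1$ has the fewest curves. Then $R_1\setminus R_2$ and $R_1\setminus R_3$ are the same single curve.

Otherwise, passing from $R_2$ to $R_3$ would remove one curve of $R_1$ and add another, contrary to (M1).

By (M3), every triangle lies in a Farey block or a fan, as in [SS, §4]. So two sides of a triangle, viewed as moves at their common vertex, remove overlapping sets. The *link* of $X$, which is the subgraph on its neighbours, therefore has the following components.

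- Each two-sided $a\in X$ gives a bi-infinite path $L(X,a)$, the *line* of moves removing $a$.
- Each pair of pants adjacent to one, two or three one-sided curves gives, respectively, a point, a path flip–merge–flip, or a 6-cycle. The last case occurs only for $N_3$.

Thus an edge lies in at most two triangles. Except in $N_3$, a flip lies in at most one.

### Twisting

A Dehn twist $T_a$ fixes $X$ and all its neighbours outside $L(X,a)$. It translates $L(X,a)$ by a *width* $w$, where $w=2$ if $M(X,a)=S_{0,4}$ and $w=1$ otherwise.

If the support of a Farey block is oriented, right-handed twists direct all its lines. These directions are a common sense of rotation in the planar Farey graph. Hence an isomorphism of oriented Farey blocks preserves all directions or reverses all of them.

The next lemma is a form of the standard annular projection estimates [MM, §2]. We include a proof because we need constants independent of the surface.

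**Lemma 2.2.** *Let $a$ be a two-sided curve.*

1. *Suppose $u,v$ cross $a$, $i(u,v)\le2$ and $i(T_a^ku,T_a^lv)\le2$. Then $|k-l|\le24$.*
2. *Suppose $a$ has a Farey block at $X$. If two vertices of $L(X,a)$ are joined by a path of length at most $4$ with no vertex containing $a$, then their distance along $L(X,a)$ is less than $100$.*

*Proof.* Lift $a$ to the imaginary axis $\tilde a$ in the upper half-plane, with stabiliser generated by $\gamma(z)=\lambda z$. For a geodesic $\tilde u$ with endpoints $-\lambda^\xi$ and $\lambda^\eta$, put $\tau(\tilde u)=\eta-\xi$. If lifts $\tilde u,\tilde v$ of $u,v$ cross $\tilde a$, then $\tilde v$ crosses at least $|\tau(\tilde u)-\tau(\tilde v)|-1$ consecutive translates $\gamma^j\tilde u$.

Let $p_1,\dots,p_m$ be these crossings on one side of $\tilde a$, in order from $o=\tilde a\cap\tilde v$. Another lift of $a$ meeting $[o,p_{m-1}]$ would cross two consecutive translates of $\tilde u$. It would then cross its own $\gamma$-translate, which is impossible. So this segment projects injectively to $v$, and $m-1\le i(u,v)$. Choosing one lift for each curve, we get
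$$|\tau(u)-\tau(v)|\le2i(u,v)+3,$$
and changing the lift changes $\tau$ by at most $3$.

The twist $T_a$ has a lift commuting with $\gamma$ that is the identity on one of the two complementary regions adjacent to $\tilde a$, and is $\gamma^{\pm1}$ on the other. Each region has limit points in every period of its half-line. So, after fixing the sign of $\tau$,
$$|\tau(T_a^nu)-\tau(u)-n|\le2+3=5.$$

Part 1 follows, since $7+7+5+5=24$. For part 2, each vertex of the path contains a curve crossing $a$, and curves in adjacent vertices meet at most twice. So $\tau$ changes by at most $28$ along the path. If the distance along the line is $d$, one end is equal or adjacent to the image of the other under $T_a^n$, with $|n|\ge(d-1)/2$. Then $|n|\le28+7+5$, so $d\le81$. ∎

### Three configurations

**5-gons.** In $S_{0,5}$ and $S_{1,2}$ there are standard cyclic sequences of five curves $r_i$, $i\in\mathbb Z/5$, with consecutive curves disjoint [M; A, §3; HLM]. The *corners* of such a *5-gon* are the vertices $\{r_i,r_{i+1}\}$. Its *sides* are the steps $r_{i-1}\to r_{i+1}$ in the Farey blocks $F_i$ of vertices containing $r_i$.

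In $S_{0,5}$ all sides are edges, and every edge is a side of a 5-gon.

In $S_{1,2}$ the curves $r_{-2},r_0,r_2$ form a chain, and $r_{\pm1}$ bounds a neighbourhood of $r_0\cup r_{\pm2}$. Four sides are edges. The *long side*, in $F_0$, joins the opposite vertices of two adjacent triangles. Replacing it by a path of length two gives a 6-cycle. By change of coordinates and (M2), the edges of $\mathcal P(S_{1,2})$ are of three kinds.

- A directed edge with support $S_{1,1}$ is $\{r_1,r_2\}\to\{r_1,r_0\}$ for some 5-gon.
- An edge exchanging a separating and a nonseparating curve joins $\{r_1,r_2\}$ and $\{r_2,r_{-2}\}$ for some 5-gon.
- Every other edge forms a triangle with two edges of the second kind.

**Hexagons and cells in $N_{1,3}$.** We use the following facts from [Sch] and [Sz, §§2–3].

Two-sided curves $s_{cd}$ correspond bijectively to pairs of one-sided curves $c,d$ meeting once, where $s_{cd}$ is disjoint from $c$ and $d$. So the vertices of $\mathcal P(N_{1,3})$ are $[cd]=\{c,s_{cd}\}$. Flips join $[cd]$ to $[dc]$. Farey moves join $[cd]$ to $[ce]$ exactly when $i(d,e)=1$.

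Three one-sided curves pairwise meeting once give a *hexagon*, in which flips and Farey moves alternate. By (M2), the supports of its three flips contain the three different boundary components of $N_{1,3}$. Four such curves give a *cell* with twelve vertices, which is a truncated tetrahedron. Every hexagon lies in exactly two cells, and the resulting adjacency graph of cells is a 4-regular tree. Homeomorphisms act transitively on cells with ordered curves.

Fix a flip $x=[cd]$, $y=[dc]$. The hexagons through it are
$$H_n=(x,x_n,u_n,v_n,y_n,y)=([cd],[ce_n],[e_nc],[e_nd],[de_n],[dc]),\qquad n\in\mathbb Z,$$
where $x_n$ and $y_n$ run along the lines at $x$ and $y$. Consecutive hexagons lie in a cell. We keep this notation throughout.

**Heptagons in $N_{2,2}$.** Let $t$ cut $N_{2,2}$ into two copies of $N_{1,2}$. Let $c$ be a one-sided curve on one side, and let $d,d'$ be those on the other. The flip $x=\{c,d,t\}$, $y=\{c,d',t\}$ lies in the $N_{1,3}$-piece of vertices containing $c$.

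**Lemma 2.3.** *The hexagons $H_n$ through this flip can be indexed so that there are vertices $z_n=\{\alpha_n,s_n\}$ and $m_n=\{\alpha_n,\alpha_{n+1}\}$, with $\alpha_n$ two-sided and nonseparating, satisfying the following.*

1. *The vertex $z_n$ is the centre of a fan. It forms a triangle with $x_n,u_n$ for even $n$, and with $y_n,v_n$ for odd $n$.*
2. *The vertices $z_n,m_{n-1},m_n$ form a Farey triangle.*

*Proof.* Treat boundary components as punctures. In $(\mathbb R/2\mathbb Z)\times[0,1]$, identify $(\xi,j)$ with $(\xi+1,j)$ and puncture at $(0,j)$, for $j=0,1$. Let $t$ be the middle circle. Let $c,d$ be the bottom and top circles, pushed off the punctures into the rectangle $\frac12\le\xi\le\frac32$. The homeomorphism
$$\sigma(\xi,\eta)=(\xi+\max(0,2\eta-1),\eta)$$
fixes $c$ and $t$, exchanges $d$ and $d'$, and satisfies $\sigma^2=T_t^{\pm1}$.

Let $\alpha_0$ be the curve $\xi=\pm\frac12$, and put $\alpha_n=\sigma^n\alpha_0$. These curves cross $t$, so they are distinct. We can represent $\alpha_n$ by any straight segment from $(0,1)\times\{0\}$ to $(n,n+1)\times\{1\}$, together with its horizontal translate by $1$. Suitable segments show that
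$$i(\alpha_n,\alpha_{n+1})=0,\qquad i(\alpha_{n-1},\alpha_{n+1})\le2,\qquad i(\alpha_n,c)=1.$$

The part of the rectangle between $c$ and $d$ contains no puncture. So $c,d,\alpha_0$ lie in a one-holed Klein bottle whose boundary $s_0$ meets $t$ twice. Index the hexagons so that $x_0=\{c,d,s_0\}$. Then $z_0=\{\alpha_0,s_0\}$ forms a triangle with $x_0,u_0$.

The curve $s_0$ also bounds a neighbourhood of $\alpha_0\cup c$, so it meets $\alpha_{\pm1}$ at most twice. Hence $s_0,\alpha_{-1},\alpha_1$ form a Farey triangle in the four-holed sphere complementary to $\alpha_0$.

Finally, $\sigma$ exchanges $x$ and $y$. It permutes the $H_n$ by an isometry of $\mathbb Z$ whose square is a translation by $\pm2$, so we may take this isometry to be $n\mapsto n+1$. Put $z_n=\sigma^nz_0$. ∎

## 3. Short paths in an arbitrary pants graph

**Lemma 3.1.** *Let $W=X-A+A'$ and $Y=X-B+B'$ be neighbours of $X$, with $A\cap B=\emptyset$. Let $Z\ne X$ be adjacent to both.*

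1. *If $A,B$ are unlinked, then $Z=X-A-B+A'+B'$.*
2. *If $A,B$ are linked, then $XW$ and $XY$ are flips, and one of $W\to Z$, $Y\to Z$ is a merge.*

*Proof.* Suppose $Z$ contains a curve of $A$. Then $W\to Z$ removes exactly $A'$, so $Z\supset X-A$. As $Z\ne X$, some curve of $A$ is missing from $Z$. The move $Z\to Y$ adds that curve and removes $B$, contrary to (M1). So $Z\cap A=\emptyset$, and likewise $Z\cap B=\emptyset$.

If $A,B$ are unlinked, then $A',B$ are unlinked in $W$, so $A'\subset Z$. Likewise $B'\subset Z$. Thus $W\to Z$ removes exactly $B$, which gives part 1.

If $A,B$ are linked, then by Lemma 2.1 we may assume $Z\cap A'=\emptyset$. Then $W\to Z$ removes $A'\cup B$, which gives part 2. ∎

**Lemma 3.2.** *Let $U=R+\{a_1,b\}$ and $V=R+\{a,b_1\}$ be obtained from $X=R+\{a,b\}$ by Farey steps. Let $U,U',V',V$ be a sequence of three steps. Assume one of the following.*

*(i) All three are Farey steps, and no two cyclically consecutive steps of $X,U,U',V',V$ lie in one block.*

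*(ii) The support $M=M(X,\{a,b\})$ is connected and orientable, and $U',V'\ne X$.*

*Then $M$ is connected, $U'=R+\{a_1,r\}$ and $V'=R+\{r,b_1\}$, where $r$ is the unique curve in $M$ disjoint from $a_1$ and $b_1$.*

*Proof.* Assume (ii) first. The steps must remove $a_1,b$ and add $a,b_1$, and $U,V$ have the same one-sided curves. So if they are not all Farey steps, they consist of a Farey step, a split and a merge. The last two then involve the same pair $\{c,d\}$, and no further two-sided curves are removed or added. If the merge precedes the split, then $V$ contains both $c$ and the curve added by the merge, which cross. Otherwise $c$ is a one-sided curve in $M$. Both are impossible, so all three steps are Farey steps.

If two consecutive ones lay in one block, then $U'$ or $V'$ would consist of $R$, one of $a_1,b$, and one of $a,b_1$. By Lemma 2.1 it would equal $X$.

So under either hypothesis, no step removes the curve just added. The curve $r$ added by the first step must be removed by the third, since otherwise $|U\setminus V|=3$. Thus $U'=R+\{q,r\}$ and $V'=R+\{r,q'\}$, with $q\in\{a_1,b\}$ and $q'\in\{a,b_1\}$.

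Under (i), we have $q=a_1$ and $q'=b_1$ by hypothesis. Under (ii), if $q=b$, then $X\to U'$ is the step $a\to r$. So $r$ crosses both $a$ and $b_1$, which is impossible. Hence $q=a_1$, and similarly $q'=b_1$.

If $M$ were disconnected, $r$ and $b_1$ would be distinct disjoint curves in $M(X,b)$. So $M$ is connected, and $r$ lies on the boundary of $M(U',a_1)$, which is filled by $a_1,b_1$. A curve of $M$ disjoint from $a_1,b_1$ therefore does not cross $r$. It equals $r$ by maximality of $U'$. ∎

**Lemma 3.3.** *Let $X\to Y$ be a move $E\to E'$, and let $a\ne b$ lie in $X\cap Y$. Let $X_0=X-a+a_0$ and $Y_0=Y-b+b_0$ be obtained by Farey moves. Let $X_0,U,V,Y_0$ be a path with $U\ne X$ and $V\ne Y$. Then its moves are, in order, one of*

- (I) $b\to b_0,\quad a_0\to a,\quad E\to E'$;
- (II) $b\to b_0,\quad E\to E',\quad a_0\to a$;
- (III) $E\to E',\quad b\to b_0,\quad a_0\to a$.

*In particular, $a_0$ and $b_0$ are disjoint.*

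*Proof.* The path must remove $a_0,b,E$ and add $a,b_0,E'$. Each two-sided curve needs a move of its own. The curve $a$ is disjoint from $b$ and $E$, and $E'$ is disjoint from $b$. So (M1) forces the three stated exchanges. The first is not $a_0\to a$, and the last is not $b\to b_0$. ∎

**Lemma 3.4.** *Let $a$ have a Farey block at $X$, and let $X_0,Y\in L(X,a)$ be at distance at least $100$ along the line. Consider a path of length at most $4$ from $X_0$ to $Y$ whose second and penultimate vertices differ from $X$. Then the path has the form $X_0,U,V,Y_0,Y$. Moreover, either $V=X$, or $U,V,Y_0$ arise from $X_0,X,Y$ by one and the same move unlinked from $a$.*

*Proof.* By Lemma 2.2, some vertex of the path contains $a$. For any vertex of the block other than $X$, the only neighbour containing $a$ is $X$. So the path has length $4$, and $a\in V$.

If $V\ne X$, the same remark shows that $U$ and $Y_0$ lie outside the block. Hence $U\to V$ and $Y_0\to V$ only restore $a$. So $X_0\to U$ and $Y\to Y_0$ are both the exchange leading from $X$ to $V$. It is unlinked from $a$ by Lemma 2.1. ∎

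From now on, when a map $\phi$ is given, the letters $X,Y,U,V,W,Z$ denote the images of $x,y,u,v,w,z$, with the same indices.

**Lemma 3.5.** *Let $\phi$ be an immersion of the cell containing $H_0,H_1$. Suppose $X$, $X_0=X-a+a_0$ and $X_1=X-a+a_1$ form a Farey triangle. Then there are no two-sided curves $b\in X-a$ and $b_0\ne b_1$ outside $X$ with*
$$U_n=X_n-b+b_n,\qquad V_n=X-b+b_n\qquad(n=0,1).$$

*Proof.* Suppose there are. Write $L(X,a)=\{X-a+a_n\}_{n\in\mathbb Z}$. The cell contains adjacent vertices $w_0=[e_0e_1]$ and $w_1=[e_1e_0]$, and $w_n$ forms a triangle with $u_n,v_n$. So $W_n=V_n-a+a_{n\pm1}$. By parity, $W_0$ and $W_1$ differ in two two-sided curves, so they are not adjacent. ∎

## 4. Immersions of large finite subgraphs

Fix $S$. A statement holds *eventually* if there is a finite set $K\subset\mathcal P(S)$ such that it holds for every $S'$ and every immersion $\phi$ into $\mathcal P(S')$ of a subgraph containing $K$. The set $K$ may depend on the vertices named in the statement, but not on $S'$ or $\phi$.

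Each proof of an eventual statement below uses finitely many earlier ones, chosen independently of $\phi$. We therefore omit the word inside proofs.

A *patch* is a finite union of triangles in a Farey block, connected through shared edges, that is large in the following sense. For some edge $xy$, it contains seven consecutive vertices of the line at $x$ including $y$, and seven consecutive vertices of the line at $y$ including $x$. Every finite subset of a Farey block lies in a patch.

**Lemma 4.1.** *An immersion of a patch is the restriction of an isomorphism between Farey blocks.*

*Proof.* Finite components of links have at most six vertices. So the edge $XY$ lies in a line at both ends, and is a Farey move. A triangle on $xy$ maps into the block of $XY$, and this determines an isomorphism of blocks. Local injectivity extends the agreement from triangle to triangle. ∎

Suppose $a\in x$ has a Farey block. A fixed patch then eventually determines an isomorphism onto a block at $X$, and this isomorphism eventually agrees with $\phi$ at any given vertex. Let $\phi_x(a)\in X$ be the curve whose block is the image.

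**Lemma 4.2.** *Let $x,x_0,\dots,y$ be a square, the 5- or 6-cycle of a 5-gon, or a hexagon $H_0$, in some piece. Suppose $xx_0$ is a Farey move removing $s$, and $y$ lies outside its block. Then eventually $\phi_x(s)\in Y$.*

*Proof.* Put $a=\phi_x(s)$ and suppose $a\notin Y$, so that $Y\in L(X,a)$. All vertices of this line within distance $100$ of $X_0$ are images of vertices of $L(x,s)$. By local injectivity, $Y$ is not among them. Lemma 3.4 now shows that the cycle has length six, say $x,x_0,u,v,y_0,y$.

If $V=X$, then $U$ is next to $X_0$ on the line. So $U$ is the image of a common neighbour of $x$ and $x_0$. By local injectivity at $x_0$, this neighbour is $u$. But $u$ is not adjacent to $x$. So the second alternative of Lemma 3.4 holds.

For a 5-gon in $S_{1,2}$, the long side must then be $u,v,y_0$, since $X$ and $V$ are the only vertices of the image cycle at which both edges lie in one block. So $U,Y_0$ are at distance two on a line at $V$. The same then holds for $X_0,Y$ at $X$, a contradiction.

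For $H_0$, apply the same reasoning to $H_1$. The two moves supplied by Lemma 3.4 are $Y\to Y_0$ and $Y\to Y_1$, which are distinct Farey moves removing the same curve. This contradicts Lemma 3.5. ∎

Lemmas 4.2 and 3.1 immediately give the following.

**Lemma 4.3.** *Let $s\in x$ have a Farey block, and let $x\to y$ be a move unlinked from $s$. Then eventually $\phi_y(s)=\phi_x(s)$, and the move $X\to Y$ is unlinked from this curve.*

**Lemma 4.4.** *Let $p,q\in x$. Suppose $\Sigma=M(x,\{p,q\})$ is $S_{0,5}$, or is $S_{1,2}$ with one of $p,q$ separating. Put $p'=\phi_x(p)$ and $q'=\phi_x(q)$. Eventually the following hold.*

1. *The curves $p',q'$ are distinct, and $\Sigma'=M(X,\{p',q'\})\cong\Sigma$. Also $M(X,p')\cong M(x,p)$ and $M(X,q')\cong M(x,q)$.*
2. *Given orientations of $\Sigma$ and $\Sigma'$, the map $\phi$ preserves the orientations of both blocks or reverses both.*
3. *If $\Sigma=S_{0,5}$, then $\phi_y(q)=q'$ for any given $y\in L(x,p)$.*

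*Proof.* Take a 5-gon with corner $x$, and with side $xy$ in part 3. By Lemmas 4.2 and 3.2(i), its corners map to vertices $R+\{r_i',r_{i+1}'\}$, and $p',q'$ are distinct and linked. This proves part 3.

Let $w_i$ and $w_i'$ be the widths of $F_i$ and its image. The same description applies to the image of the 5-gon under $T_{r_i}^{100}$. Under the isomorphisms on $F_{i\pm1}$, its curves $T_{r_i}^{100}r_{i\pm2}$ correspond to
$$T_{r_i'}^{100\rho_\pm}r'_{i\pm2},\qquad|\rho_\pm|=w_{i\pm1}/w'_{i\pm1}\in\{\tfrac12,1,2\}.$$
These two curves are disjoint, as are $r'_{i+2}$ and $r'_{i-2}$. Lemma 2.2 gives $\rho_+=\rho_-$. Since $2$ generates $\mathbb Z/5$, the ratio $w_i/w_i'$ is independent of $i$.

If $\Sigma'$ is oriented and all twists are right-handed, the sign of $\rho_\pm$ records whether $\phi$ preserves the orientation of $F_{i\pm1}$. So part 2 will follow from part 1.

For $\Sigma=S_{1,2}$, the blocks at $x$ have widths $1$ and $2$. So the common ratio is $1$, which gives part 1.

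For $\Sigma=S_{0,5}$, the supports of $p'$ and $q'$ are homeomorphic. They are linked, so both are $S_{0,4}$. Suppose both sides of $q'$ were on the boundary of $M(X,p')$. By (M2), for one of two fixed consecutive vertices $y\in L(x,p)$, both sides of $q'$ would lie on one pair of pants of $Y$. But $q'=\phi_y(q)$ has support $S_{0,4}$ in $Y$, by the same argument applied at $y$. Hence $\Sigma'=S_{0,5}$. ∎

## 5. Flips go to flips

A flip need not lie in any triangle, so links alone do not control its image. This is the main difference from the case of isomorphisms.

Fix a piece $\Pi\subset\mathcal P(S)$ of type $N_{1,3}$. For $v=[ij]\in\Pi$, put $\kappa(v)=\kappa_{ij}=\phi_v(s_{ij})$. Call the flip $ij$ *good* if $\kappa_{ij}=\kappa_{ji}$, and *bad* otherwise.

**Lemma 5.1.** *Fix the hexagon on curves $i,j,k$. Eventually, if $ij$ is bad, then Lemma 3.3 applies to its image with $a=\kappa_{ij}$ and $b=\kappa_{ji}$, and the following hold.*

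1. *At least one of $ik,jk$ is bad.*
2. *Any two of the six exchanges around the image are mutually inverse or have no curve in common.*
3. *If $ik$ is bad, the move $\phi[jk]\to\phi[kj]$ is $\kappa_{ij}\to\kappa_{ik}$.*
4. *If $ik$ is bad and $jk$ is good, then $\kappa_{ji}=\kappa_{ki}$, and $\phi[ij]\to\phi[ji]$ and $\phi[ik]\to\phi[ki]$ are the same exchange.*

*Proof.* Lemma 4.2 gives $a,b\in\phi[ij]\cap\phi[ji]$. In Lemma 3.3 we have $a_0=\kappa_{ik}$ and $b_0=\kappa_{jk}$, and the middle move is $\kappa_{ki}\to\kappa_{kj}$. So of the flips $ik,jk$, only $jk$ is bad in order (I), both are bad in order (II), and only $ik$ is bad in order (III). All four claims can now be read off. ∎

For a cell $\Delta$, index the hexagons through each of its flips so that $H_0,H_1\subset\Delta$. The flips of these hexagons $H_n$ with $|n|\le101$ are the flips *near* $\Delta$.

**Lemma 5.2.** *Eventually, if all flips near a given cell $\Delta$ are good, then $\phi$ maps $\Delta$ into a piece of type $N_{1,3}$ and sends its flips to flips.*

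*Proof.* Label the curves of $\Delta$ by $1,2,3,4$. Write $\phi[ij]=R_i+\kappa_{ij}$, and let $M_i$ be the support of the Farey block of vertices containing $R_i$. Since $\kappa_{ij}=\kappa_{ji}$, any two of the $R_i$ differ by the exchange of a move. Choose the labels so that $|R_1|$ is least. By (M3), $R_1=R+r$ with $R\subset R_i$ for all $i$. Let $\Sigma'$ be the component of $S'$ cut along $R$ that contains $M_1$. It contains all $\kappa_{1j}$, and hence all $M_j$.

We claim that $\Sigma'$ is nonorientable. Suppose it is oriented. For $\{i,j,k\}=\{1,2,3\}$, put $\varepsilon_{ij}=1$ if $\phi[i4]$ follows $\phi[ik]$ on the directed line at $\phi[ij]$, and $\varepsilon_{ij}=-1$ otherwise. The triangle $\phi[ij],\phi[ik],\phi[i4]$ shows that $\varepsilon_{ij}=-\varepsilon_{ik}$.

Next consider the hexagons through $x=[ij]$, $y=[ji]$, with $e_0=k$ and $e_1=4$. By goodness, $\kappa(x_n)=\kappa(u_n)$ and $\kappa(y_n)=\kappa(v_n)$ for $n=0,100$, so these two curves meet at most twice. Passing from $n=0$ to $n=100$ twists each of them at least $50$ times about $\kappa_{ij}$, with signs $\varepsilon_{ij}$ and $\varepsilon_{ji}$. Lemma 2.2 gives $\varepsilon_{ij}=\varepsilon_{ji}$. Therefore
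$$\varepsilon_{12}=\varepsilon_{21}=-\varepsilon_{23}=-\varepsilon_{32}=\varepsilon_{31}=\varepsilon_{13}=-\varepsilon_{12},$$
a contradiction.

The surface $\Sigma'$ arises from $M_1\in\{S_{0,4},S_{1,1}\}$ by regluing along $r$. So it is $N_3$, $N_{2,2}$ or $N_{1,3}$. It is not $N_3$, because $\mathcal P(N_3)$ has only one Farey block [SS, §10].

Suppose it is $N_{2,2}$. By (M2), exactly one of the exchanges $R_1\to R_j$, say for $j=4$, is a split $r\to\{c,d\}$, and the other two are Farey moves. Then $R_2\to R_4$ is also a split adding $c,d$. So $c,d$ are adjacent to a common pair of pants in both $\phi[41]$ and $\phi[42]$, contrary to (M2).

Hence $\Sigma'=N_{1,3}$. The images of the flips join distinct Farey blocks of this piece, so they are flips. ∎

**Proposition 5.3.** *Suppose $\Pi$ lies in a piece of type $N_{1,4}$, or is obtained from a piece of type $N_{2,2}$ by fixing a one-sided curve. Then each flip of $\Pi$ is eventually good.*

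*Proof.* The curve fixed in passing to $\Pi$ gives one boundary component of $N_{1,3}$. In each hexagon, two of the flips have supports avoiding that component. By Lemma 5.1(1), it suffices to treat such a flip $xy$. Suppose that $a=\kappa(x)\ne b=\kappa(y)$.

**The case $N_{1,4}$.** In this piece write $x=\{c,s,t\}$ and $y=\{c',s,t\}$, where $\Pi$ is obtained by fixing $t$. Then $t$ is unlinked from $c$, and $M(x,\{s,t\})\cong M(y,\{s,t\})\cong S_{0,5}$. Let $x=x^0,x^1,x^2$ be a triangle in the block of $t$, and let $y^j$ be the flip of $x^j$.

By Lemmas 4.3 and 4.4, the triangles $(X^j)$ and $(Y^j)$ have the same support $M\cong S_{0,4}$, and $X^j,Y^j$ contain the same curve of $M$. By Lemma 4.4, we have $\phi_{x^j}(s)=a$ and $\phi_{y^j}(s)=b$ for each $j$, and both $a$ and $b$ lie on the boundary of $M$.

By (M2), for some $j$ the curves $a,b$ are adjacent to a pair of pants common to $X^j$ and $Y^j$. By Lemma 2.1, any Farey moves $a\to a_0$ at $X^j$ and $b\to b_0$ at $Y^j$ then produce crossing curves. But $x^jy^j$ is a bad flip in its own $N_{1,3}$-piece, so Lemmas 5.1 and 3.3 provide such moves with $a_0,b_0$ disjoint. This is a contradiction.

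**The case $N_{2,2}$.** The flip $xy$ is as in Lemma 2.3. Let $X\to Y$ be $E\to E'$, and write $X_n=X-a+a_n$ and $Y_n=Y-b+b_n$. By Lemma 3.3, for $|n|\le2$:

- the move $X_n\to U_n$ is $b\to b_n$ or $E\to E'$;
- the move $Y_n\to V_n$ is $a\to a_n$ or $E'\to E$.

Also, consecutive vertices $Z_n,Z_{n+1}$ are joined by two Farey moves, through $\phi(m_n)$.

Suppose $X_0\to U_0$ is $b\to b_0$. Since $Z_0$ forms a triangle with this edge, $Z_0=X_0-b+b_{-\epsilon}$ for some $\epsilon=\pm1$. Since $Z_\epsilon$ forms a triangle with $Y_\epsilon V_\epsilon$, in either case above it contains $b_\epsilon$ and omits some $e\in E$. So the two Farey moves from $Z_0$ to $Z_\epsilon$ remove $b_{-\epsilon}$ and $e$, and one of them adds $b_\epsilon$.

The exchange $b_{-\epsilon}\to b_\epsilon$ is not a move. Neither is $e\to b_\epsilon$, because $e$ is disjoint from $b$ and $b_0$, which fill a support containing $b_\epsilon$. This contradiction shows that $X_0\to U_0$ is $E\to E'$. Symmetrically, both moves $Y_{\pm1}\to V_{\pm1}$ are $E'\to E$.

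It follows that $Z_0\supset\{a_0,b\}$ and $Z_{\pm1}\supset\{a,b_{\pm1}\}$. Therefore
$$\phi(m_0)\in\{Z_0-a_0+a,\ Z_0-b+b_1\},\qquad\phi(m_{-1})\in\{Z_0-a_0+a,\ Z_0-b+b_{-1}\}.$$
No member of the first set is adjacent to a member of the second. But $m_0$ and $m_{-1}$ are adjacent, a contradiction. ∎

## 6. Rigidity near one vertex

In §§6–7 we assume $\chi(S)\le-2$ and $S\ne S_{0,4}$.

A *frame* at $x$ consists of $x$, all flips and merges at $x$, and two consecutive vertices from each line at $x$. It is a finite set.

Choose a vertex $x$ and a subset $C\subset x$, with $|C|$ equal to the genus, as follows. If $S$ is nonorientable, $C$ consists of one-sided curves. If $S$ is orientable, each curve of $C$ has support $S_{1,1}$. In both cases the curves of $x\setminus C$ are separating. They are the edges of a tree $\Gamma$ whose vertices are the pairs of pants of $x$. Fix a frame $B$ at $x$.

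**Proposition 6.1.** *If $S\ne N_{1,3}$, then eventually $\phi$ agrees on $B$ with a geometric map. For $S=N_{1,3}$, the same holds provided a certain fixed finite set of flips is good.*

*Proof.* **Step 1: curves and linking.** Suppose $S$ is nonorientable, and consider a vertex with $|C|$ one-sided curves. Each of these is linked with a separating curve, and any such pair gives a piece of type $N_{1,3}$. This piece satisfies the hypothesis of Proposition 5.3 unless $S=N_{1,3}$. Indeed, if $\chi(S)\le-3$ we add an adjacent pair of pants, and if $\chi(S)=-2$ we use a second one-sided curve. By Lemma 5.2, flips at such vertices map to flips.

So for $y\in\{x\}\cup\bigcup_aL(x,a)$ and one-sided $c\in y$, we can define $\phi_y(c)$ as the curve removed by the image of the flip of $c$. Write $p'=\phi_x(p)$. We claim:

**(a)** The map $p\mapsto p'$ is injective and preserves the types of supports. Curves $p,q\in x$ are linked if and only if $p',q'$ are.

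**(b)** Let $a\in x\setminus C$ and $y\in B\cap L(x,a)$. Let $p,q\in x-a$ each be separating or one-sided. Then $\phi_y(p)=p'$ and $\phi_y(q)=q'$, and $p,q$ are linked in $y$ if and only if $p',q'$ are linked in $Y$.

For pairs that include a two-sided curve, these statements follow from Lemma 4.3 if the pair is unlinked, and from Lemma 4.4 or 5.2 if it is linked. The equalities in (b) come from applying these lemmas to the pairs $(a,p)$ and $(a,q)$.

Two one-sided curves have distinct images by local injectivity. If they are linked, their flips are joined in the link through their merge. So the images lie in one component of the link, and are linked. If they are unlinked, they span a square of flips. It maps to a 4-cycle of flips, so the images are unlinked by Lemma 3.1.

**Step 2: a homeomorphism.** Let $\Gamma'$ be the graph formed by the curves $a'$, for $a\in x\setminus C$, in the dual graph of $X$. It has no loops by (a), and no double edges by Lemma 4.4. Two edges of $\Gamma$ meet exactly when their images do.

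Three edges $a,p,q$ at one vertex cannot map to a triangle. Indeed, $p,q$ are unlinked at $y\in B\cap L(x,a)$, whereas $p',q'$ would still share a pair of pants in $Y$, contrary to (b).

So for each vertex of $\Gamma$ of degree at least two, the images of its edges are exactly the edges at one vertex of $\Gamma'$. Sending each leaf to the remaining end of its image edge gives an isomorphism $\Gamma\to\Gamma'$.

If $\Gamma$ has at least two edges, a vertex is determined by its incident edges. Then (a) shows that each $c\in C$ and its image $c'$ lie on corresponding pairs of pants. If $\Gamma$ has one edge, (a) lets us choose the isomorphism so that this holds.

Hence there is a homeomorphism $f:S\to M(X,\phi_x(x))$ with $f(p)=p'$ for all $p\in x$. Let $g$ be the geometric map defined by $f$ and $Q=X\setminus\phi_x(x)$. It agrees with $\phi$ on $x$ and on the flips at $x$. It also agrees on the merges, since each merge is the unique common neighbour of two flips in the link.

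**Step 3: the lines.** On each line $L(x,a)$, the isomorphism of blocks determined by $\phi$ differs from $g$ by an isometry $\psi_a$. Orient $S$ cut along the one-sided curves of $x$, and transfer the orientation by $f$. Any two two-sided curves of $x$ are joined by a chain of linked two-sided curves. By Lemma 4.4(2), the $\psi_a$ are therefore all translations or all reflections.

In the second case, precompose $f$ with a homeomorphism that reflects every pair of pants and preserves each curve of $x$. So we may assume all $\psi_a$ are translations.

If $a\in C$, or if $\psi_a$ has even length, we make $\psi_a$ trivial by precomposing $f$ with a power of $T_a$. If $a$ cuts off a pair of pants or a one-holed torus from $S$, we use a power of the half twist in that subsurface. For the torus this is the elliptic half turn, which fixes all curves in it. These corrections fix every vertex of $B$ outside $L(x,a)$.

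In the remaining case, the two pairs of pants adjacent to $a$ are adjacent to further curves $p$ and $q$ of $x$, each separating or one-sided. By (M2), these are linked at exactly every second vertex of $L(x,a)$. So $\psi_a$ has even length by (b). After all corrections, $g=\phi$ on $B$. ∎

## 7. Propagation

Eventual statements say nothing about the outermost vertices of a finite domain. To handle those, we use rules that determine every vertex they introduce.

Say that a finite set $K\supset B$ is *controlled* by $B$ if, for every geometric map $g$ to any $\mathcal P(S')$, every immersion of $K$ that agrees with $g$ on $B$ agrees with $g$ on $K$. Finite unions of controlled sets are controlled. Let $D$ be the union of all sets controlled by $B$. Any set controlled by a finite subset of $D$ lies in $D$.

**Observation 7.1.** *If $D=\mathcal P(S)$ and $S\ne N_{1,3}$, then Theorem A holds for $S$.*

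Indeed, any finite set lies in a controlled set $K$ large enough for Proposition 6.1. An immersion of $K$ agrees with a geometric map on $B$, and hence on $K$. Two geometric maps that agree on $B$ agree on $D$, which gives uniqueness.

The following rules hold.

**(R1)** If $D$ contains a triangle, it contains every triangle sharing an edge with it. If $D$ contains a flip, it contains any triangle on that flip. This follows from the description of links; for the second statement, note that $\chi(S')\le\chi(S)$ gives $S'\ne N_3$.

**(R2)** If $D$ contains three vertices of a Farey block, it contains the block. Apply Lemma 4.1 to any patch containing them. Two vertices determine a Farey block, and an automorphism of $\mathcal F$ fixing three vertices is trivial.

**(R3)** If $D$ contains three vertices of a square, it contains the fourth. If $D$ contains two neighbours of $v$ obtained by Farey moves removing distinct linked curves, then $v\in D$. Both statements follow from Lemma 3.1.

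Call a vertex *full* in a piece $\Pi$ if $D$ contains it and all its neighbours in $\Pi$. From here on, $x$ denotes an arbitrary vertex.

**Lemma 7.2.** *Let $\Pi$ have type $S_{0,5}$, $S_{1,2}$ or $N_{1,3}$. If some vertex is full in $\Pi$, then $\Pi\subset D$.*

*Proof.* By connectivity, it suffices to show that fullness passes to neighbours.

First consider a 5-gon. Suppose $\phi$ is defined on its corners, and on a patch containing its long side if it has one. Suppose $\phi=g$ on three consecutive corners $u,x,v$, where $ux$ and $xv$ are edges. Neither remaining corner maps to $X$, by local injectivity or because the ends of the long side have non-adjacent images. So Lemma 3.2(ii) gives $\phi=g$ on all five corners. We call this the *5-gon rule*.

**Type $S_{0,5}$.** Let $x=\{r_{-1},r_0\}$ be full, and let $y=\{r_0,r_1\}$. Apply the 5-gon rule to a 5-gon with side $xy$ and to its image under $T_{r_0}$. This puts three vertices of $F_1$ in $D$, so $y$ is full by (R2).

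**Type $S_{1,2}$.** Let $G$ be a 5-gon such that $D$ contains $F_2$ and one of $F_1,F_{-2}$. Adjoin, all at once, the corners of $G$ and $T_{r_1}G$ and a patch in $F_0$ containing both long sides. The 5-gon rule determines the corners of $G$. It then determines those of $T_{r_1}G$, three of which are consecutive and lie in $F_2\cup\{\{r_0,r_1\}\}$. This determines three vertices of the patch, and hence the patch. So $F_0$ and the corners of $G$ lie in $D$.

The same applies to $T_{r_2}G$. By (R2), both $F_1$ and $F_{-2}$ lie in $D$. Thus fullness passes across the first two kinds of edge listed in §2, in both directions. It therefore passes across the third kind too.

**Type $N_{1,3}$.** Let $x$ be full, and let $xy$ be its flip. Take any cell through $xy$, with hexagons $H_0,H_1$. Adjoin a patch around each of its four triangles. Suppose $\phi=g$ on $y$ and on the patch at $x$. Then $X\to Y$ is a flip $c\to c'$. For $n=0,1$ we have Farey moves
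$$X_n=X-a+a_n,\qquad Y_n=Y-b+b_n,\qquad U_n\to V_n,$$
and $a_n$ crosses $c'$ by Lemma 2.1.

If $a\ne b$, Lemma 3.3 applies. Only order (I) is possible, since $a_n$ crosses $c'$. This contradicts Lemma 3.5. So $a=b$, and $b_n$ crosses $c$.

The vertices $U_n,V_n$ have the same one-sided curves. They do not contain $c$, since otherwise $V_n\to Y_n$ would add both $c'$ and $b_n$. Likewise they do not contain $c'$. So $X_n\to U_n$ removes $c$ and $Y_n\to V_n$ removes $c'$, and these moves are both flips or both merges.

Suppose they are merges. They have the form $\{c,q\}\to\alpha$ and $\{c',q\}\to\alpha'$ with the same $q$. The curve $\alpha$ has support $N_{2,1}$, so it survives the Farey move to $V_n$. It crosses $q$, so $\alpha=\alpha'$. Both merges then have the support filled by $\alpha$ and $q$. This support contains $c'$ and is disjoint from $a_n$, a contradiction.

So both are flips, and $U_n=g(u_n)$. Let $c''$ be the curve they add. Then $b_n$ is the unique two-sided curve in the support of $g(\Pi)$ disjoint from $c'$ and $c''$. Hence $\phi=g$ on $H_0$ and $H_1$.

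Repeating the argument with the flip $x_0u_0$ determines the last two vertices of the cell. This determines all four patches, so all four blocks lie in $D$. Hence $y$ and $x_0$ are full, and $x_0$ was an arbitrary Farey neighbour of $x$. ∎

**Lemma 7.3.** *Let $\Pi$ have type $N_{2,2}$. If some vertex $x$ is full in $\Pi$, then $\Pi\subset D$.*

*Proof.* There are three kinds of vertex in $\Pi$: *top* vertices, which have two one-sided curves; centres of fans; and *bottom* vertices $\{\alpha,\alpha'\}$, which have two nonseparating two-sided curves.

*The top vertices span a connected subgraph.* Assign to each top vertex its component in this subgraph. Assign to each centre the component containing the rest of its fan.

At a bottom vertex $m=\{\alpha,\alpha'\}$, every second vertex of each line is a centre. Each of $T_\alpha,T_{\alpha'}$ permutes the centres on one line transitively and fixes the other line. So $m$, together with any one centre from each line, is the image of $m_0,z_0,z_1$ of Lemma 2.3 under a homeomorphism. The top path $x_0,x,y,y_1$ of that lemma shows that these centres are assigned the same component. Assign it to $m$.

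By (M2), two centres are never adjacent, and adjacent bottom vertices have a centre as a common neighbour. So the assignment is constant along edges. As $\Pi$ is connected, there is only one component.

*The case where $x$ is a top vertex.* Let $c,d$ be its one-sided curves. By Lemma 7.2, $D$ contains the two $N_{1,3}$-pieces obtained by fixing $c$ or $d$. Let $y$ be a top neighbour of $x$. Each Farey move or flip at $y$ lies in one of these pieces, or lies with $xy$ in a square or fan. By (R1) and (R3), these neighbours lie in $D$. So does the merge at $y$, if there is one, by (R1).

Thus $y$ is full. By connectivity, $D$ contains all top vertices and all centres. It contains the bottom vertices by (R3).

By Observation 7.1, this already proves Theorem A for $N_{2,2}$.

*The remaining case.* Let $B'\subset D$ be a frame at $x$ in $\Pi$. Take an arbitrarily large finite set $K$ with $B'\subset K\subset\Pi$, as in Theorem A for $N_{2,2}$. To see that $B'$ controls $K$, it suffices to show that two geometric maps of $\mathcal P(N_{2,2})$ agreeing on $B'$ are equal.

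They have the same multicurve $Q$, namely the intersection of the images of the vertices of $B'$. So they differ by a homeomorphism $h$ of $N_{2,2}$ fixing both blocks at $x$ pointwise.

Let $\alpha\in x$ be two-sided and nonseparating. Then $h$ fixes $\alpha$ and every curve in the complementary four-holed sphere. On that sphere, $h$ is therefore isotopic to the identity or to an orientation-preserving involution preserving no boundary component [FM, §2.2].

In the second case $h$ exchanges the sides of $\alpha$. Since $N_{2,2}$ is nonorientable, $h$ then reverses the orientation of an annulus around $\alpha$. So it conjugates $T_\alpha$ to its inverse, which is impossible because it fixes $L(x,\alpha)$ pointwise. In the first case $h$ is a power of $T_\alpha$ fixing that line, so it is trivial. ∎

**Proof of Theorem A for $\chi(S)\le-2$.** By (R1), the vertex chosen in §6 is full in $\mathcal P(S)$. Let $x$ be any full vertex, $y$ a neighbour of $x$, and $z\ne x$ a neighbour of $y$. Let $y\to x$ and $y\to z$ remove $A_1$ and $A_2$.

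- If $A_1,A_2$ overlap, or consist of one-sided curves on a common pair of pants, then $x,y,z$ lie in one Farey block or fan. So $z\in D$ by (R1).
- If they are disjoint and unlinked, then $z\in D$ by (R3).
- Otherwise $M(y,A_1\cup A_2)$ is $S_{0,5}$, $S_{1,2}$, $N_{1,3}$ or $N_{2,2}$. So $z\in D$ by Lemma 7.2 or 7.3.

Thus $y$ is full, and $D=\mathcal P(S)$ by connectivity. This argument includes $S=N_{1,3}$. For the other surfaces, Observation 7.1 finishes the proof. ∎

## 8. The surfaces $N_3$ and $N_{1,3}$

### Proof of Theorem A for $N_3$

This is the only remaining surface in Theorem A. By [SS, §10], the vertices of $\mathcal P(N_3)$ fall into three sets.

- $V_1$ is the unique Farey block.
- $V_2$ consists of the centres of fans. Each has exactly one neighbour in $V_1$.
- $V_3$ consists of the triples of one-sided curves, and spans a connected subgraph. The link of each is a 6-cycle alternating between $V_2$ and $V_3$.

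Let $B$ consist of a vertex $x\in V_3$ and its six neighbours. For any immersion defined on $B$, the link of $X$ contains a cycle. So $S'\cong N_3$ and $X\in V_3$.

Eventually, the three neighbours of $x$ in $V_2$ map to vertices of degree greater than six, and hence into $V_2$. These three neighbours correspond to the three curves of $x$, and their images determine $\phi|_B$. Every bijection $x\to X$ is realised by a homeomorphism. So $\phi|_B$ is eventually geometric.

Define $D$ as in §7. The first statement of (R1) still holds, and gives $V_2\cup V_3\subset D$. Now take a patch in $V_1$ together with its neighbours in $V_2$. By Lemma 4.1, any immersion to $\mathcal P(N_3)$ sends the patch into $V_1$. So the image of each of its vertices is determined by the image of its neighbour in $V_2$. Hence $D=\mathcal P(N_3)$, and we conclude as in Observation 7.1. ∎

### Proof of Theorem B

**Part 2.** Label the curves of one cell by $1,2,3,4$. On passing to an adjacent cell, give the new curve the label of the curve it replaces. Since the cells form a tree, this labels all cells.

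Attach to the first cell two labelled triangles $(p_0,p_1,p_2)$ and $(q_0,q_3,q_4)$ in $\mathcal F$. To *reflect* a vertex of a triangle means to replace it by the other common neighbour of the remaining two. Attach triangles to all other cells by this rule:

> $(*)$ Replacing curve $i\in\{1,2\}$ reflects $p_i$ and $q_0$. Replacing curve $k\in\{3,4\}$ reflects $q_k$ and $p_0$.

On each cell, for $\{i,j\}=\{1,2\}$ and $\{k,l\}=\{3,4\}$, define
$$\begin{aligned}\Theta[ik]&=(p_i,q_k,0),&\Theta[ij]&=(p_i,q_0,0),\\ \Theta[ki]&=(p_i,q_k,1),&\Theta[kl]&=(p_0,q_k,1).\end{aligned}\tag{8.1}$$
These formulas send edges to edges. They agree on a shared hexagon, because the reflected vertices do not occur in its image. The cells containing a given vertex form a path in the tree, so $\Theta$ is well defined.

Consider the Farey block of a curve labelled $1$. On it the first and third coordinates are constant, and replacing curve $2$, $3$ or $4$ reflects $q_0$, $q_3$ or $q_4$ respectively. So the block maps isomorphically onto a copy of the second factor. The flip at each of its vertices changes a different coordinate. The other labels are symmetric, so $\Theta$ is an immersion.

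Now replace curves in the order $1,2,3,4,2,1,4,3$. This path in the tree has no backtracking, so it ends at a different cell. It reflects the vertices of the two triangles in the orders
$$p_1,p_2,p_0,p_0,p_2,p_1,p_0,p_0\qquad\text{and}\qquad q_0,q_0,q_3,q_4,q_0,q_0,q_4,q_3.$$
Both sequences cancel. So two distinct cells have the same image, and $\Theta$ is not injective.

Finally, $S_{0,8}$ is a union of three four-holed spheres with disjoint interiors. So $\mathcal F\,\square\,\mathcal F\,\square\,I$ embeds in $\mathcal P(S_{0,8})$.

**Cells with a bad flip.** Let $\phi$ be an immersion, and suppose a given cell, with curves $1,2,3,4$, has a bad flip. The following conclusions hold eventually.

By Lemma 5.1(1), being equal or joined by a good flip is an equivalence relation on the four curves. Suppose $\{1\}$ is a class. By Lemma 5.1(3), the flips $23$ and $24$ map to the exchanges $\kappa_{12}\to\kappa_{13}$ and $\kappa_{12}\to\kappa_{14}$. These share exactly one curve. By Lemma 5.1(2), the flips $23,24,34$ are therefore good.

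Lemma 5.1(4) now gives $\kappa_{21}=\kappa_{31}=\kappa_{41}$. This curve forms a Farey triangle with any two of $\kappa_{23},\kappa_{24},\kappa_{34}$, and these triangles have the same support by (M1). We obtain four pairwise adjacent vertices of $\mathcal F$, which is impossible.

So there are two classes of size two, which we label $\{1,2\}$ and $\{3,4\}$. By Lemma 5.1(4) we can put
$$p_i=\kappa_{3i}=\kappa_{4i},\qquad q_k=\kappa_{1k}=\kappa_{2k},\qquad p_0=\kappa_{34},\qquad q_0=\kappa_{12}.$$
Moreover, all four moves $\phi[ik]\to\phi[ki]$ are the same exchange $E\to E'$.

Write $\phi[13]=R+\{p_1,q_3\}+E$. Following the moves around the cell shows that $\phi$ is given there by (8.1), where
$$(p,q,0)=R+\{p,q\}+E,\qquad(p,q,1)=R+\{p,q\}+E'.$$
The curves $p_2,q_4$ and those of $E'$ are disjoint, since they lie in $\phi[42]$. By Lemma 2.1, the sets $\{p_1\},\{q_3\},E$ are pairwise unlinked in $\phi[13]$. So these formulas embed $\mathcal F\,\square\,\mathcal F\,\square\,I$ by moves in three disjoint subsurfaces.

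An adjacent cell shares with this cell a hexagon having exactly one good flip. It therefore has the same form, with the same classes of labels and the same $R,E,E'$. If curve $1$ is replaced, the shared hexagon determines $p_0,p_2,q_3,q_4$. Local injectivity at $[32]$ and $[23]$ forces $p_1$ and $q_0$ to change. The other replacements are symmetric. So the triangles obey $(*)$.

**Part 1.** Suppose a given cell has a bad flip. Applying the preceding conclusions along the paths of eight replacements above, for each of the finitely many labellings, shows that eventually $\phi$ is not injective. So for injective maps, each flip is eventually good. Proposition 6.1 therefore applies, and $D=\mathcal P(N_{1,3})$ by §7. We conclude as in Observation 7.1.

**Part 3.** Let $\phi$ be an immersion of the whole graph. If all flips are good, then $\phi$ is geometric by Proposition 6.1 and §7. Otherwise (8.1) and $(*)$ describe $\phi$ on every cell. Since homeomorphisms act transitively on labelled cells, $\phi$ has the stated form. ∎
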